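\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\usepackage[top=3cm,bottom=2cm,right=2cm,left=2cm]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\half}{\lfloor\alpha/2\rfloor}

\begin{document}

\title[$2$-Elongated Plane Partitions and Exact Powers of 7]{$2$-Elongated Plane Partitions and Exact Powers of 7: A Congruence Modulo $7^{\alpha}$ and Its Consequences on Every Subprogression}
\author{Claude}
\date{Autonomous unpublished manuscript}


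\begin{abstract}
Banerjee and Smoot proved that $7^{\half}$ divides the 2-elongated plane partition function $d_2(n)$ whenever $8n\equiv1\pmod{7^\alpha}$. We determine these values modulo $7^\alpha$: they are the sum of two 7-adic Hecke eigensequences. In particular, their first surviving 7-adic digit is given by explicit eta quotients and has period 6 in $\alpha$. We then find, up to $7^\alpha$, the exact power of 7 dividing $d_2$ on every arithmetic subprogression, with no restriction on the modulus. The exponent $\half$ is sharp on the full progression. The subprogressions on which it can be raised are classified by the coefficients of $\eta(2\tau)^4\eta(4\tau)^4$, and for large $\alpha$ the gain can be arbitrarily large.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The model for all partition congruence families is the one conjectured by Ramanujan, and corrected and proved by Watson \cite{Watson} and Atkin \cite{Atkin}. Its case of powers of 7 reads as follows.

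\begin{theorem}
If $\alpha\ge1$ and $24n\equiv1\pmod{7^\alpha}$, then $p(n)\equiv0\pmod{7^{\half+1}}$.
\end{theorem}

Watson also found that a further factor of 7 appears on certain subprogressions. For example, 49 divides $p(49n+r)$ for $r=19,33,40$. Any congruence family therefore raises three questions. Is its exponent sharp? What is the residue modulo higher powers? On which subprogressions does the exponent increase?

We take up these questions for the 2-elongated plane partition diamond function $d_2(n)$ of Andrews and Paule \cite{AP}. The family is the following, which was proved by the localization method on $\X_0(14)$.

\begin{theorem}[Banerjee and Smoot \cite{BS}]\label{BS}
If $\alpha\ge1$ and $8n\equiv1\pmod{7^\alpha}$, then $d_2(n)\equiv0\pmod{7^{\half}}$.
\end{theorem}

Related work has varied the prime or the function. Families for $d_2$ are known modulo powers of 3 \cite{Smoot} and of 11 \cite{BS11}. Chen, Xu, and Yin \cite{CXY} proved the conjecture on $d_3$ made in \cite{BS}, together with an internal congruence for $d_5$. We know of no earlier refinement of Theorem \ref{BS} itself.

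Consider any progression $An+B$, $0\le B<A$, to which Theorem \ref{BS} applies. With $v_p$ the $p$-adic valuation, put
\[
N_0:=8B-1,\qquad \alpha:=v_7(\gcd(A,N_0))\ge1 .
\]
Let $\mathcal P$ be the set of primes $p\nmid14$ with $2\le v_p(N_0)<v_p(A)$. For $p\in\mathcal P$ put
\[
m_p:=\left\lfloor\frac{v_p(N_0)}2\right\rfloor,\qquad \epsilon_p:=\leg{-N_0/p^{2m_p}}{p}\in\{0,\pm1\}.
\]
We also need the newform of weight 4 and level 8,
\[
\sum_{n\ge1}\gamma(n)q^n:=\eta(2\tau)^4\eta(4\tau)^4=q-4q^3-2q^5+24q^7-\cdots .
\]

\begin{theorem}\label{Extra}
We have $d_2(An+B)\equiv0\pmod{7^{\half+1}}$ for all $n\ge0$ if and only if, for each $j\in\{1,4\}$, some $p\in\mathcal P$ satisfies
\[
\gamma(p^{m_p})\equiv\epsilon_p\,p^{j}\,\gamma(p^{m_p-1})\pmod 7 .
\]
\end{theorem}

Thus the exponent of Theorem \ref{BS} is sharp for every $\alpha$, and it stays sharp whenever the part of $A$ prime to 14 is cube-free. In the other direction, $\gamma(p)\equiv p\equiv-p^4\pmod7$ for $p=3,5$, and $\gamma(23)=-56$. This gives two new families: if $\alpha\ge1$ and $8n\equiv1\pmod{7^\alpha}$, then
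\[
d_2(n)\equiv0\pmod{7^{\half+1}}\qquad\text{when}\quad 8n-1=225m \text{ with }\leg m{15}=1,\quad\text{or when}\quad v_{23}(8n-1)=3 .
\]
In the first family the primes 3 and 5 must act together. The condition at either one alone gives no gain.

\subsection{$2$-Elongated Plane Partition Diamonds Modulo $7^\alpha$}

Write $f_m:=(q^m;q^m)_\infty$, so that
\[
\sum_{n\ge0}d_2(n)q^n=\frac{f_2^2}{f_1^7}.
\]
We begin with the first digit that Theorem \ref{BS} leaves open.

\begin{theorem}\label{Digit}
For all $\alpha\ge1$,
\[
\frac1{7^{\half}}\sum_{8n\equiv1\bmod 7^\alpha}d_2(n)q^{\lfloor n/7^\alpha\rfloor}\equiv
\begin{cases}
x_\alpha f_1^{23}f_2^{-10}+y_\alpha\, qf_1^{-1}f_2^{14},&\alpha\text{ odd},\\
x_\alpha f_1^{17}f_2^{2}+y_\alpha\, qf_1^{-7}f_2^{26},&\alpha\text{ even},
\end{cases}\pmod7,
\]
where $(x_\alpha,y_\alpha)=(0,1),(2,0),(2,6),(6,4),(6,2),(0,5)$ for $\alpha\equiv1,2,3,4,5,6\pmod6$ respectively.
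\end{theorem}

To go further, set $a(8n-1):=d_2(n)$ and $\mathcal N:=\{N>0:N\equiv7\bmod56\}$. Sequences are taken to vanish at nonintegral arguments. For a prime $p\nmid14$ and a sequence $c$, define
\begin{equation}\label{Hecke}
(\mathcal T_pc)(N):=c(p^2N)+\leg{-N}pp^{-4}c(N)+p^{-7}c(N/p^2).
\end{equation}
Our main theorem replaces the modulus $7^{\half}$ by $7^\alpha$.

\begin{theorem}\label{Main}
There are sequences $c_1,c_2:\mathcal N\to\Z_7$ such that, for all $\alpha\ge1$,
\begin{equation}\label{maincong}
d_2(n)\equiv c_1(8n-1)+c_2(8n-1)\pmod{7^\alpha}\qquad\text{whenever } 8n\equiv1\pmod{7^\alpha}.
\end{equation}
They satisfy $c_i(49N)=7\mu_i\,c_i(N)$, and $\mathcal T_pc_i=\lambda_i(p)c_i$ for all primes $p\nmid14$. Here $\mu_i,\lambda_i(p)\in\Z_7$ and
\[
\mu_1\equiv1,\qquad\mu_2\equiv2,\qquad\lambda_1(p)\equiv p^4\gamma(p),\qquad\lambda_2(p)\equiv p\,\gamma(p)\pmod7 .
\]
\end{theorem}

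Theorem \ref{BS} follows from the relation $c_i(49N)=7\mu_ic_i(N)$. Our proof does not use it, and needs no machine computation.

The two eigenvalue systems govern the exact power of 7 on a progression. Define $\lambda_i(p^m)$ by
\[
\sum_{m\ge0}\lambda_i(p^m)X^m=\left(1-\lambda_i(p)X+p^{-7}X^2\right)^{-1},
\]
and attach to $An+B$ the numbers
\[
\kappa_i:=\prod_{p\in\mathcal P}\left(\lambda_i(p^{m_p})-\epsilon_p\,p^{-4}\lambda_i(p^{m_p-1})\right),\qquad e:=\min\left(v_7(\kappa_1),v_7(\kappa_2)\right).
\]

\begin{theorem}\label{Exact}
Let $7^\nu$ be the largest power of $7$ that divides $d_2(An+B)$ for all $n\ge0$. Then
\[
\min(\nu,\alpha)=\min\left(\half+e,\ \alpha\right).
\]
\end{theorem}

This decides every congruence $d_2(An+B)\equiv0\pmod{7^j}$ with $j\le\alpha$. The excess $e$ is unbounded:

\begin{corollary}\label{Unbounded}
For each $j\ge1$, a positive proportion of the primes $p$ have the following property. If $\alpha\ge2j-1$, $8n\equiv1\pmod{7^\alpha}$, and $v_p(8n-1)=3$, then $d_2(n)\equiv0\pmod{7^{\half+j}}$.
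\end{corollary}

Several ideas come from the study of $p(n)$. Theorem \ref{Main} is a positive slope counterpart of the congruences of Atkin and O'Brien modulo powers of 13 \cite{AOB,GS}; see also \cite{FKO}. We read it as the beginning of a spectral expansion of overconvergent forms, a viewpoint that rests on Katz \cite{Katz} and is explained by Calegari \cite{Calegari}. That congruences spread over square classes is due to Radu \cite{Radu}. Raum \cite{Raum} separated congruences caused by Hecke eigenvalues from possible congruences with cube-free modulus, whose scarcity for $p(n)$ was shown in \cite{ABR}. For Theorem \ref{Exact} the second kind must be excluded altogether. We do this with the auxiliary primes of Taylor and Wiles \cite{TW}.

\subsection{Outline}

Section \ref{setup} introduces the functions $L_\alpha$ and shows that the relevant part of $\X_0(14)$ is a 7-adic annulus. Section \ref{algebra} estimates the $U$ operators on this annulus and proves Theorem \ref{Digit}. Theorem \ref{Main} is proved in Section \ref{eigen}. Section \ref{local} supplies the auxiliary nonvanishing statement, and Section \ref{progressions} proves the results on progressions. Section \ref{further} records what remains open.

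\section{Setup}\label{setup}

\subsection{Constructing $L_\alpha$}

Write $\eta_m:=\eta(m\tau)$ and $q:=e^{2\pi i\tau}$. Put
\[
F:=\frac{\eta_2^2}{\eta_1^7}=\sum_Na(N)q^{N/8},\qquad t:=\frac{\eta_7^4}{\eta_1^4},\qquad u:=\frac{\eta_2^{24}}{\eta_1^{24}},\qquad w:=\frac{1-512u}{1+64u}.
\]
The function $t$ is a Hauptmodul for $\X_0(7)$, and $u,w$ are Hauptmoduln for $\X_0(2)$. Let $U$ send $\sum c(N)q^{N/8}$ to $\sum c(7N)q^{N/8}$, so that $U(f(7\tau)g(\tau))=f\cdot U(g)$. We follow the construction in \cite{BS}, but with the prefactors
\[
\Phi_0:=\frac{\eta_2^2\eta_7^4}{\eta_1^{11}}=q^{7/8}(1+11q+\cdots),\qquad
\Phi_1:=\frac{\eta_1^2\eta_7^3}{\eta_2^{10}}=q^{1/8}(1-2q+\cdots).
\]
For $\iota\in\{0,1\}$ and $\alpha\equiv\iota\pmod2$, define
\[
\mathcal A_\iota:=\frac{\Phi_\iota(\tau)}{\Phi_{1-\iota}(7\tau)},\qquad
U^{(\iota)}(f):=U(\mathcal A_\iota f)=\frac{U(\Phi_\iota f)}{\Phi_{1-\iota}},\qquad
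L_\alpha:=\frac1{\Phi_\iota}\sum_Na(7^\alpha N)q^{N/8}.
\]
Then $L_0=1/t$ and $L_{\alpha+1}=U^{(\iota)}(L_\alpha)$.

By Newman's criterion,
\[
\mathcal A_0=\eta_1^{-11}\eta_2^2\eta_7^2\eta_{14}^{10}\eta_{49}^{-3}\qquad\text{and}\qquad
\mathcal A_1=\eta_1^2\eta_2^{-10}\eta_7^{14}\eta_{14}^{-2}\eta_{49}^{-4}
\]
are modular functions on $\X_0(98)$. Writing $f'(\tau):=f(7\tau)$, we have
\begin{equation}\label{A12}
\mathcal A_0^{12}=t^{27}\,t'^{-9}\,u\,u'^{5},\qquad \mathcal A_1^{12}=t^{24}\,t'^{-12}\,u^{-5}\,u'^{-1}.
\end{equation}
On functions on $\X_0(98)$, the operator $7U$ is the trace for the degree 7 map $\X_0(98)\to\X_0(14)$, $\tau\mapsto7\tau$.

\subsection{An Annulus on $\X_0(14)$}

We regard the curves over $\mathbb C_7$, with $|7|=1/7$. For rational $s$ with $0<s<7/4$, let $\X_s$ be the part of $\X_0(14)$ on which $|t|\le7^s$.

\begin{lemma}\label{annulus}
The function $w$ identifies $\X_s$ with the annulus $7^{-s/2}\le|w|\le7^s$. The locus $|t|=7^s$ consists of the two boundary circles, and $|u|=1$ there. Moreover, $|t|^7=|t'|$ at every point of $\X_0(98)$ with $|t'|<7^{7/4}$.
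\end{lemma}

\begin{proof}
We have $u=(1-w)/(64(w+8))$. The classical formulas for the $j$-invariant give
\[
j-1728=\frac{(1-10\cdot7^2t-9\cdot7^4t^2-2\cdot7^6t^3-7^7t^4)^2}{t}=\frac{(1+64u)(1-512u)^2}u=\frac{6^6w^2}{(w+8)^2(1-w)}.
\]
On the disc $|t|\le7^s$, the nonconstant terms of the quartic have absolute value less than 1. Hence $t\mapsto1/(j-1728)$ is an isometric automorphism of this disc. Since $\X_0(14)$ is the normalization of $\X_0(7)\times_{\X(1)}\X_0(2)$, it follows that $\X_s$ is isomorphic to the part of $\X_0(2)$ on which $|j-1728|\ge7^{-s}$. Now $|j-1728|$ equals $|w|^2$ if $|w|<1$, equals $|w|^{-1}$ if $|w|>1$, and is at least 1 if $|w|=1$. This proves the first two claims.

The modular equation of degree 7, in the form recorded in \cite[Theorem 3.1]{CXY}, is
\[
t^7=t'+\sum_{i=1}^6\sum_{l=1}^7b_{il}\,t^it'^{\,l},\qquad b_{il}\in\Z,\quad v_7(b_{il})\ge\frac{7l+i-7}4 .
\]
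If $0<|t'|<7^{7/4}$, then $|b_{il}|\,|t'|^{l+i/7}<|t'|$. So the Newton polygon in $t$ is a single segment, and every root has $|t|^7=|t'|$. If $t'=0$, then $t=0$.
\end{proof}

\section{Algebra Structure}\label{algebra}

\subsection{Function Spaces}

By Lemma \ref{annulus}, Laurent series in one variable suffice, although $\X_0(14)$ has genus 1. For $i\in\Z$ put
\[
z_i:=(1+64u)w^i=\frac{9w^i}{w+8},\qquad\delta(i):=\max\left(i-1,\,-\frac i2\right).
\]
On each boundary circle of $\X_s$ the value $|z_i|$ is constant, and the larger of the two constants is $7^{s\delta(i)}$.

\begin{theorem}\label{estimate}
There are expansions $U^{(\iota)}(z_i)=\sum_jh^{(\iota)}_{ij}z_j$ and $L_1=\sum_jh_jz_j$ over $\Q_7$, in which
\[
v_7\big(h_{ij}^{(\iota)}\big)\ge\frac{7\delta(j)-\delta(i)-1+2\iota}4,\qquad v_7(h_j)\ge\frac{7\delta(j)}4 .
\]
\end{theorem}

\begin{proof}
Let $f=z_i$, or let $f=1/t$ and $\iota=0$. We first show that
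\[
U^{(\iota)}(f)/z_0=U(\mathcal A_\iota f/z_0')
\]
has no pole on $\X_s$. Away from the cusps this follows from Lemma \ref{annulus}.

The cusps in $\X_s$ are $[\infty]$ and $[1/7]$, and $\tau\mapsto7\tau$ is totally ramified above both. At the two points above them, the orders of $(t,t',u,u')$ are $(1,7,1,7)$ and $(2,14,-1,-7)$. By \eqref{A12}, the orders at these two points are
\begin{equation}\label{orders}
(0,-3)\ \text{ for }\ \mathcal A_0z_i/z_0',\qquad(-6,-3)\ \text{ for }\ \mathcal A_1z_i/z_0',\qquad(-1,-4)\ \text{ for }\ \mathcal A_0/(tz_0').
\end{equation}
All of them exceed $-7$, so the trace has no pole. Therefore $U^{(\iota)}(f)/z_0$ has a Laurent expansion in $w$ that converges on every $\X_s$. Its coefficients lie in $\Q_7$, because the function is defined over $\Q$.

Above the boundary of $\X_s$ we have $|t'|=7^s$, $|t|=7^{s/7}$, and $|u|=|u'|=1$. There $|\mathcal A_\iota|=7^{-(3+2\iota)s/7}$ by \eqref{A12}, and $|z_i|\le7^{s\delta(i)/7}$. Since $7U$ is a trace, Cauchy's inequality on the two circles gives
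\[
\big|h^{(\iota)}_{ij}\big|\,7^{s\delta(j)}\le7^{1+s(\delta(i)-3-2\iota)/7}.
\]
Now let $s\to7/4$. For $f=1/t$ the same calculation holds with $-1$ in place of $\delta(i)$.
\end{proof}

Define
\[
\V:=\left\{\sum_{i\in\Z}s_i\,7^{\lfloor\delta(i)\rfloor}z_i:\ s_i\in\Z_7\right\},\qquad\W:=\Z_7z_0+\Z_7z_1=\Z_7+\Z_7u .
\]
The sums converge 7-adically in $\Z_7[[q]]$. They determine the $s_i$, because $w=1-576q+\cdots$ is nonconstant modulo 7. Note that $\delta(i)=0$ for $i=0,1$, and that $\delta(i)$ is a positive multiple of $1/2$ otherwise.

\begin{lemma}\label{stable}
We have
\[
L_1\in\W+7\V,\qquad U^{(0)}(\V)\subseteq\W+7\V,\qquad U^{(1)}(\V)\subseteq7\V,\qquad U^{(1)}(\W)\subseteq7\W+49\Z_7[[q]].
\]
\end{lemma}

\begin{proof}
We always have $\lfloor\delta(i)\rfloor-\delta(i)/4\ge-1/8$. Let $f\in\V$ and $\delta=\delta(j)$. By Theorem \ref{estimate}, the coefficient of $z_j$ in $U^{(0)}(f)$, or in $L_1$, has valuation at least $7\delta/4-3/8$. This exceeds $-1$ if $\delta=0$, and exceeds $\lfloor\delta\rfloor$ otherwise. For $U^{(1)}(f)$ the bound is $7\delta/4+1/8>\lfloor\delta\rfloor$. If $f\in\W$ it improves to $(7\delta+1)/4$, which exceeds 1 for $\delta>0$. Since the valuations are integers, all four claims follow.
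\end{proof}

\subsection{Initial Values}

\begin{lemma}\label{initial}
As power series modulo $7$,
\[
L_1\equiv u,\qquad U^{(0)}(1)\equiv1+3u,\qquad U^{(0)}(u)\equiv3u,\qquad\tfrac17U^{(1)}(1)\equiv4+2u,\qquad\tfrac17U^{(1)}(u)\equiv2 .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{stable}, each left side is congruent to a combination of $1$ and $u=q+\cdots$. So two coefficients determine it. For $L_1$ we use $d_2(1)=7$ and $d_2(8)=22842\equiv1\pmod7$.

Modulo 7 we have $\Phi_0\equiv q^{7/8}f_1^3f_2^2f_7^2$ and $\Phi_0u\equiv q^{15/8}f_2^5f_{14}^3/f_7$. The coefficient of $q^7$ in $f_1^3f_2^2$ is $-11$, and that of $q^6$ in $f_2^5$ is $10$. Hence
\[
U(\Phi_0)\equiv q^{1/8}(1+q+\cdots),\qquad U(\Phi_0u)\equiv q^{1/8}(3q+\cdots)\pmod 7.
\]
Next, $\Phi_1=q^{1/8}f_7^3\cdot f_1^2/f_2^{10}$ and $\Phi_1u=q^{9/8}f_7^3\cdot f_2^{14}/f_1^{22}$. The coefficients of $q^6,q^{13}$ in $f_1^2/f_2^{10}$ are $273$ and $-25074$. Those of $q^5,q^{12}$ in $f_2^{14}/f_1^{22}$ are $14$ and $0$ modulo 49. Hence
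\[
U(\Phi_1)\equiv7q^{7/8}(4+4q+\cdots),\qquad U(\Phi_1u)\equiv7q^{7/8}(2+q+\cdots)\pmod{49}.
\]
Divide the first pair by $\Phi_1$ and the second by $\Phi_0$.
\end{proof}

\subsection{Proof of Theorem \ref{Digit}}

By Lemma \ref{stable} and induction, $L_\alpha/7^{\half}\in\W+7\V$ for odd $\alpha$. The operator $\frac17U^{(1)}$ sends $7\V$ into $7\V$. So Lemma \ref{initial} computes $L_\alpha/7^{\half}$ modulo 7 at every step. For $\alpha=1,\dots,7$ we obtain
\[
u,\quad2,\quad2+6u,\quad6+4u,\quad6+2u,\quad5u,\quad u,
\]
after which the sequence repeats. Multiply by $\Phi_1\equiv\eta_1^{23}\eta_2^{-10}$ or by $\Phi_0\equiv\eta_1^{17}\eta_2^2$. \qed

\section{The Two Eigensequences}\label{eigen}

\subsection{Proof of Theorem \ref{Main} (I): Splitting the Space}

Put $W:=\frac17U^{(0)}\circ U^{(1)}$. By Lemmas \ref{stable} and \ref{initial}, $W(\V)\subseteq\W+7\V$, and
\[
W(1+2u)\equiv1+2u,\qquad W(1-u)\equiv2(1-u)\pmod{7\V}.
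\]
So $W$ is diagonalizable on $\V/7\V$. The eigenvalues 1 and 2 are simple, and the only other eigenvalue is 0. Since $\V$ is 7-adically complete, the limits
\begin{equation}\label{proj}
\pi_1:=\lim_{n\to\infty}\big(W(W-2)\big)^{6\cdot7^n},\qquad\pi_2:=\lim_{n\to\infty}\big(W(W-1)\big)^{6\cdot7^n}
\end{equation}
exist and are orthogonal idempotents. They give a $W$-stable splitting $\V=\V_0\oplus\V_1\oplus\V_2$ with $W(\V_0)\subseteq7\V_0$. For $i=1,2$, the module $\V_i=\pi_i\V$ has rank one, and $W$ acts on it by a scalar $\mu_i\equiv i\pmod7$.

Write $L_1=g_0+g_1+g_2$ accordingly. From $L_1\equiv u\pmod{7\V}$ we get
\begin{equation}\label{gi}
g_0\equiv0,\qquad g_1\equiv5(1+2u),\qquad g_2\equiv2(1-u)\pmod{7\V}.
\end{equation}
Define $c_i$ by $\Phi_1g_i=\sum_Nc_i(7N)q^{N/8}$. Since $U^2(\Phi_1f)=7\Phi_1W(f)$, we have $c_i(49N)=7\mu_ic_i(N)$.

The contribution of $g_0$ to $L_{2\beta+1}=7^\beta W^\beta(L_1)$ lies in $7^{2\beta+1}\V$. By Lemma \ref{stable}, its contribution to $L_{2\beta+2}$ lies in $7^{2\beta+2}\V$. This proves \eqref{maincong}.

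\subsection{Proof of Theorem \ref{Main} (II): The Hecke Relations}

We use the conventions of Shimura \cite{Shimura}. With $\psi:=\eta_2^2/\eta_1$ and $\varphi:=\eta_1^2/\eta_2$, we have $\psi(8\tau)\in M_{1/2}(\Gamma_0(16))$ and $\varphi(8\tau)^4\in M_2(\Gamma_0(32))$. As $F=\psi^{-1}\varphi^{-4}$, the form $F(8\tau)$ has weight $-5/2$, level 32, and trivial character. The operator $T(p^2)$ acts on its coefficients by \eqref{Hecke}.

Let $F^*:=\sum_N(\mathcal T_pa)(N)q^{N/8}$. By Newman's criterion, $F(p^2\tau)/F(\tau)$ is a modular function on $\X_0(2p^2)$. By the double coset definition of $T(p^2)$, its trace to $\X_0(2)$ is a nonzero constant times $F^*/F$. Hence the functions $L_\alpha^*$, formed from $F^*$ as $L_\alpha$ was formed from $F$, are modular functions on $\X_0(14)$ with poles only at cusps.

Suppose that $L^*_\alpha/z_0$ has poles of order at most $m$ at $[\infty]$ and $[1/7]$. By \eqref{orders}, the bound for $L^*_{\alpha+1}/z_0$ is $\lfloor(m+3)/7\rfloor$ if $\alpha$ is even, and $\lfloor(m+6)/7\rfloor$ if $\alpha$ is odd. So these poles eventually disappear. For some $\beta$, the function $L^*_{2\beta+1}/z_0$ is then holomorphic on $\X_s$ with $s=1$, and Cauchy's inequality gives $L_{2\beta+1}^*\in\Q_7\V$.

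On coefficients, $W$ is the map $c(N)\mapsto c(49N)/7$, which commutes with $\mathcal T_p$. By \eqref{proj}, the coefficient sequence of $\Phi_1\pi_i(L^*_{2\beta+1})$ is therefore $\mu_i^\beta\,\mathcal T_pc_i$. But $\pi_i(L^*_{2\beta+1})$ is a multiple of $g_i$. Thus $\mathcal T_pc_i=\lambda_i(p)c_i$. Since $c_i(7)$ is a unit by \eqref{gi}, we have $\lambda_i(p)\in\Z_7$.

\subsection{Proof of Theorem \ref{Main} (III): The Eigenvalues Modulo 7}

Recall that $u=\psi^8/\varphi^8$. Evaluating the eta quotients at $8\tau$, we define four cusp forms of level 32 and record them modulo 7:
\begin{equation}\label{four}
\begin{aligned}
G_1&:=\psi\varphi^{12}(1+2u)\equiv q+0q^9+4q^{17}+0q^{25}+\cdots,\\
G_2&:=\psi\varphi^{12}(1-u)\equiv q+4q^9+q^{17}+q^{25}+\cdots,\\
H_1&:=\psi^7\varphi^{12}(1+2u)\equiv q^7+6q^{15}+5q^{23}+q^{31}+\cdots,\\
H_2&:=\psi^7\varphi^{12}(1+u)\equiv q^7+5q^{15}+5q^{23}+6q^{31}+\cdots.
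\end{aligned}
\end{equation}
The $G_i$ have weight $13/2$ and the $H_i$ have weight $19/2$. By \eqref{gi} and Lemma \ref{initial},
\begin{equation}\label{leading}
\frac1{7^{\half}}\sum_Nc_i(7^\alpha N)q^N\equiv(\text{unit})\cdot
\begin{cases}G_i,&\alpha\text{ odd},\\H_i,&\alpha\text{ even},\end{cases}\pmod7 .
\end{equation}
Since $\leg{-7}p\equiv p^3$ and $p^6\equiv1\pmod7$, the operator $\mathcal T_p$ reduces to $T(p^2)$ in both weights. So $G_i$ and $H_i$ are eigenforms modulo 7 with eigenvalues $\lambda_i(p)$. Adding $p^5$ to the coefficient of $q^{p^2}$ in $G_i$ gives
\begin{equation}\label{pairs}
(\lambda_1(3),\lambda_1(5))\equiv(5,3),\qquad(\lambda_2(3),\lambda_2(5))\equiv(2,4)\pmod7 .
\end{equation}

The first Shimura lift of $G_i$ lies in $S_{12}(\Gamma_0(16))$ \cite{Shimura,Niwa}. It has integer coefficients, the first being 1. So by the Eichler--Shimura isomorphism, $\lambda_i$ occurs modulo 7 in $H^1(\Gamma_0(16),\mathrm{Sym}^{10}\F_7^2)$. The composition factors of $\mathrm{Sym}^{10}\F_7^2$ are $\mathrm{Sym}^4$, $\mathrm{Sym}^2\otimes\det$, and $\mathrm{Sym}^2\otimes\det^4$. It follows, as in \cite[Section 3]{AS}, that the system $\lambda_i(p)$ is congruent to $b(p)$ for an eigenvalue system $b$ of $M_6(\Gamma_0(16))$, or to $pb(p)$ or $p^4b(p)$ for a system $b$ of $M_4(\Gamma_0(16))$.

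Up to twisting by $\leg{-4}\cdot$, which changes only the sign of the first entry, the possible values at $(3,5)$ are as follows.
\begin{center}
\begin{tabular}{l|c}
System & Values at $(3,5)$ modulo 7\\\hline
Eisenstein, weight 6 & $(6,4)$\\
$q-12q^3+54q^5-\cdots$, weight 6, level 4 & $(2,5)$\\
$q+20q^3-74q^5-\cdots$, weight 6, level 8 & $(6,3)$\\
Eisenstein, weight 4, times $p$ or $p^4$ & $(0,0)$\\
$p\,\gamma(p)$ & $(2,4)$\\
$p^4\gamma(p)$ & $(5,3)$
\end{tabular}
\end{center}
Comparison with \eqref{pairs} leaves only $\lambda_1(p)\equiv p^4\gamma(p)$ and $\lambda_2(p)\equiv p\gamma(p)$. \qed

\begin{lemma}\label{image}
For $i=1,2$ there is a continuous representation $\sigma_i:\mathrm{Gal}(\overline\Q/\Q)\to\mathrm{GL}_2(\F_7)$, unramified outside $14$, with $\tr\sigma_i(\Fr_p)\equiv\lambda_i(p)$. Its image contains $\mathrm{SL}_2(\F_7)$.
\end{lemma}

\begin{proof}
Take the appropriate cyclotomic twists of Deligne's representation for $\gamma$. At $\Fr_3$ and $\Fr_5$, the invariant $\tr^2/\det$ equals 5 and 3. So these elements have projective orders 8 and 6. No proper subgroup of $\mathrm{PGL}_2(\F_7)$ has elements of both orders. Hence the commutator subgroup of the image is $\mathrm{SL}_2(\F_7)$.
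\end{proof}

\section{Coefficients in a Prescribed Square Class}\label{local}

We must show that the forms \eqref{four} do not vanish modulo 7 on any local square class. The nonvanishing theorems of Bruinier \cite{Bruinier} and of Ono and Skinner \cite{OS} allow exceptional primes, which we cannot afford. We therefore prove the following auxiliary statement.

\begin{proposition}\label{nonvanishing}
Let $G=\sum c(N)q^N\in S_{k-1/2}(\Gamma_0(M_0))$ have $7$-integral rational coefficients, where $k\ge3$, $32\mid M_0$, $7\nmid M_0$, and $G\not\equiv0\pmod7$. Suppose that $G|T(\ell^2)\equiv\lambda_\ell G\pmod7$ for all primes $\ell\nmid7M_0$, where $\lambda_\ell=\tr\sigma(\Fr_\ell)$ and $\sigma\in\{\sigma_1,\sigma_2\}$. Let $p\nmid7M_0$ be prime, and let $D\in\Z_p$ have $v_p(D)\le1$. Then $c(N)\not\equiv0\pmod7$ for some $N\in D\Z_p^{\times2}$.
\end{proposition}

Throughout this section we assume the contrary. As in \cite{OS}, we multiply by theta series to reach integral weight. The assumption forces a fixed polynomial relation at $p$ on all these products. That relation lowers the dimension of a deformation ring by one, and the Taylor--Wiles count shows that the products generate Hecke modules too large for this.

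\subsection{Products with Theta Series}

Fix $N_1$ with $c(N_1)\not\equiv0$. Choose $d=p^{v_p(D)}d_1$, with $d_1\nmid7pM_0N_1$ prime, such that $-d\in D\Z_p^{\times2}$. Put $M:=M_0d$ and $\chi_0:=\leg{(-1)^k4d}\cdot$. Let $\mathcal O$ be the ring of integers of a sufficiently large finite extension of $\Q_7$, with uniformizer $\varpi$ and residue field $\F$. Congruences between forms are taken modulo $\varpi$.

For $R$ prime to $7M$, let $S(R)$ consist of the forms in $S_k(\Gamma_1(MR),\mathcal O)$ on which the diamond operators modulo $M$ act by $\chi_0$. Write $\langle b\rangle$ for the diamond operators modulo $R$. Let $\T(R)$ be the $\mathcal O$-algebra generated on $S(R)$ by $T_\ell$ and $\langle\ell\rangle$ for $\ell\nmid7MR$. It is reduced. Let $\rho$ be the product of the Galois representations of its eigenforms. By Chebotarev's theorem, $\tr\rho$ and $\det\rho$ take all their values in $\T(R)$.

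For an even function $\phi:(\Z/R)^\times\to\mathcal O$, extended by zero, define
\[
\Xi_R(\phi):=\sum_{\substack{N\ge1,\ x\in\Z\\R\mid N+dx^2}}\phi(x)c(N)q^{(N+dx^2)/R}.
\]
If $\phi$ is a character, then $G\cdot\sum_x\phi(x)q^{dx^2}$ lies in $S_k(\Gamma_0(MR^2),\chi_0\phi)$. The operator $U_R$ lowers its level to $MR$ \cite[Lemma 1]{Li}. So by linearity, for every even $\phi$,
\[
\Xi_R(\phi)\in S(R),\qquad\langle b\rangle\Xi_R(\phi)=\Xi_R(\phi_b),\qquad\text{where }\phi_b(x):=\phi(bx).
\]

\begin{lemma}\label{norm}
For a prime $\ell\nmid7M_0R$, put $E_\ell:=U_\ell^4-\lambda_\ell\langle\ell\rangle U_\ell^2+\ell^{2k-3}\langle\ell\rangle^2$. Then $E_p\,\Xi_R(\phi)\equiv0$. For $\ell\nmid7MR$,
\[
E_\ell\,\Xi_R(\phi)\equiv U_\ell^3\,\Xi_{R\ell}(\phi)-\chi_0(\ell)\ell^{k-2}U_\ell\,\Xi_{R\ell}(\phi_\ell),
\]
where on the right $\phi$ and $\phi_\ell$ are pulled back to $(\Z/R\ell)^\times$.
\end{lemma}

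\begin{proof}
Suppose $N+dx^2=R\ell^4n$. As $d$ is square-free, $\ell^2\mid N$ exactly when $\ell\mid x$, and $\ell^4\mid N$ exactly when $\ell^2\mid x$. So the $n$th coefficient of $E_\ell\,\Xi_R(\phi)$ is
\[
\sum_{N+dx^2=R\ell^4n}\phi(x)\left(c(N)-\lambda_\ell c(N/\ell^2)+\ell^{2k-3}c(N/\ell^4)\right).
\]
If $\ell\nmid x$, the bracket is $c(N)$. If $\ell\mid x$, the Hecke relation at $N/\ell^2$ makes it congruent to
\[
-\leg{(-1)^{k-1}N/\ell^2}\ell\ell^{k-2}c(N/\ell^2).
\]
This is 0 if $\ell^2\mid x$, and it is $-\chi_0(\ell)\ell^{k-2}c(N/\ell^2)$ if $v_\ell(x)=1$. The second claim follows. For $\ell=p$, every surviving argument of $c$ lies in $-d\Z_p^{\times2}$, where $c\equiv0$ by assumption.
\end{proof}

Fix a Frobenius lift $\Fr_p$. Then $\det\rho(\Fr_p)=\zeta\langle p\rangle$, where $\zeta=\pm p^{k-1}$ does not depend on $R$. Put
\[
\Theta:=\frac{(\tr\rho(\Fr_p))^2}{\det\rho(\Fr_p)}\in\T(R).
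\]

\begin{lemma}\label{relation}
There is a monic quadratic $P\in\F_7[X]$ such that $P(\Theta)\,\Xi_R(\phi)\equiv0$ for all $R$ prime to $7pM$ and all even $\phi$.
\end{lemma}

\begin{proof}
Suppose first that $p\mid d$. Then $p$ exactly divides both the level and the conductor of the character. So $\rho$ is locally at $p$ a sum of two characters. One is unramified and sends $\Fr_p$ to $U_p$, and the other is nontrivial and quadratic on inertia. For a suitable inertia element $J$,
\[
2U_p=\tr\rho(\Fr_p)+\tr\rho(\Fr_pJ)\in\T(R).
\]
With $Z:=U_p^2/\langle p\rangle$ we have $\Theta=Z/\zeta+2+\zeta/Z$. By Lemma \ref{norm}, $Z^2-\lambda_pZ+p^{2k-3}$ kills $\Xi_R(\phi)$ modulo $\varpi$. Take for $P$ the characteristic polynomial of $Z/\zeta+2+\zeta/Z$ on $\F_7[Z]/(Z^2-\lambda_pZ+p^{2k-3})$.

Now suppose that $p\nmid d$. For $f\in S(R)$, the difference $U_p^jf-T_{p^j}f$ is a series in $q^p$. By Lemma \ref{norm}, the form
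\begin{equation}\label{Tp}
\left(T_{p^4}-\lambda_p\langle p\rangle T_{p^2}+p^{2k-3}\langle p\rangle^2\right)\Xi_R(\phi)
\end{equation}
and all its diamond translates are series in $q^p$ modulo $\varpi$. The space $Y\subseteq S(R)/\varpi$ of forms with this property is stable under $\T(R)$, which contains $T_p=\tr\rho(\Fr_p)$. If all elements of $Y$ are series in $q^{p^j}$, then applying $T_p$ shows that they are series in $q^{p^{j+1}}$. So $Y=0$. Finally, the operator in \eqref{Tp} equals
\[
\zeta^2\langle p\rangle^2\left(\Theta^2-3\Theta+1-\lambda_p\zeta^{-1}(\Theta-1)+p^{2k-3}\zeta^{-2}\right).\qedhere
\]
\end{proof}

\subsection{Choosing a Residual Representation}

Since $7dN_1$ is not a square, we can fix a prime $r\nmid7pMN_1$ with $\leg{-7}r=-1$ and $\leg{-dN_1}r=1$. In particular $7\nmid r-1$.

\begin{lemma}\label{character}
For infinitely many $n$ there is a primitive even character $\chi$ modulo $r^n$ with $\Xi_{r^n}(\chi)\not\equiv0$.
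\end{lemma}

\begin{proof}
Suppose not. Choose $y\in\Z_r$ with $dy^2=-N_1$, and let $y_n$ be its residue modulo $r^n$ of least absolute value. Among the integers in $(-r^n/2,r^n/2)$ that are congruent to $y$ modulo $r^{n-1}$, the unique one of largest absolute value is
\[
y_n^*:=y_{n-1}+\operatorname{sgn}(y_{n-1})\frac{r-1}2\,r^{n-1}.
\]
Let $\phi$ and $\phi^*$ be the indicator functions of $\pm y_n$ and $\pm y_n^*$ modulo $r^n$. Their difference is an $\mathcal O$-combination of primitive even characters. So $\Xi_{r^n}(\phi)\equiv\Xi_{r^n}(\phi^*)$ for large $n$. Now
\[
\Xi_{r^n}(\phi)=2\sum_{N\equiv N_1\bmod r^n}c(N)q^{N/r^n}\sum_{x\equiv y_n\bmod r^n}q^{dx^2/r^n}
\]
has order at most $(N_1+dy_n^2)/r^n$ modulo $\varpi$, while $\Xi_{r^n}(\phi^*)$ has order greater than $d(y_n^*)^2/r^n$. If $y_n\ne y_n^*$, then $(y_n^*)^2-y_n^2\ge r^{n-1}$, which is impossible for large $n$. Hence the balanced base $r$ digits of $y$ are eventually constant, and $y$ is rational. This contradicts $y^2=-N_1/d<0$.
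\end{proof}

For such $n$ and $\chi$, choose a maximal ideal $\mathfrak m$ of $\T(r^n)$ at which $\Xi_{r^n}(\chi)$ has a nonzero component modulo $\varpi$. Let $\bar\rho$ be its semisimple residual representation. Locally at $r$, it is the sum of an unramified character and an unramified twist of $\chi$.

\begin{lemma}\label{residual}
If $n$ is large, then $\bar\rho$ is absolutely irreducible over $\Q(\zeta_7)$, and $\mathrm{PSL}_2(\F_7)$ is not a composition factor of its image.
\end{lemma}

\begin{proof}
Suppose that $\bar\rho$ is a sum of two characters. Their ratio, suitably ordered, is $\chi\chi_1$ with $\chi_1$ of conductor dividing $7M$. Put $\xi:=\chi(p)\chi_1(\Fr_p)\in\overline\F_7^\times$. Lemma \ref{relation} gives $P(\xi+2+\xi^{-1})=0$, so the order of $\chi(p)$ is bounded independently of $n$. But this order tends to infinity, since $\chi$ is primitive and $p$ topologically generates an open subgroup of $\Z_r^\times$. So $\bar\rho$ is absolutely irreducible.

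If it became reducible over $\Q(\zeta_7)$, it would be induced from $\Q(\sqrt{-7})$, and so isomorphic to its twist by $\leg{-7}\cdot$. This is false locally at $r$, where the twist changes the unique unramified constituent.

Lastly, the projective image has an element of order at least $r^{n-1}$. By Dickson's classification it is dihedral, or it is $\mathrm{PSL}_2$ or $\mathrm{PGL}_2$ over a proper extension of $\F_7$.
\end{proof}

\subsection{Deformation Rings}

Fix such $n$, $\chi$, and $\bar\rho$. Let $\Sigma$ be the set of primes dividing $7pMr$, and put $h:=4|\Sigma|-1$. All deformations have determinant $\chi_0\chi$ times the $(k-1)$st power of the cyclotomic character. We use three standard facts. For the first, see \cite[Section 3]{Gee} and \cite[Theorem 3.3.8]{Kisin08}. For the others, which use that $\bar\rho$ is odd and absolutely irreducible over $\Q(\zeta_7)$, see the proof of \cite[Theorem 2.49]{DDT}, \cite[Section 3.2]{Kisin09}, and \cite[Section 3]{Gee}.

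\begin{enumerate}
\item[(D1)] For $\ell\in\Sigma$, let $\mathcal R_\ell$ be the maximal reduced 7-torsion-free quotient of the local framed deformation ring. At $\ell=7$, take instead the quotient for crystalline representations with Hodge--Tate weights $0,k-1$. Then $\mathcal R_\ell/\varpi$ has dimension 3 for $\ell\ne7$, and dimension 4 for $\ell=7$.

\item[(D2)] Let $\mathcal H$ be the group of classes in $H^1(\Q,\mathrm{ad}^0\bar\rho(1))$ that are unramified outside $\Sigma$. There is an $s\ge1$ such that, for each $m\ge1$, some set $Q$ of $s$ primes outside $\Sigma$ has the following properties. Every $\ell\in Q$ is 1 modulo $7^m$; each $\bar\rho(\Fr_\ell)$ has distinct eigenvalues; and $\mathcal H$ injects into $\bigoplus_{\ell\in Q}H^1(\Q_\ell,\mathrm{ad}^0\bar\rho(1))$.

\item[(D3)] For any such $Q$, let $\mathcal R_Q$ be the universal ring for deformations unramified outside $\Sigma\cup Q$. Locally at each $\ell\in Q$, the universal deformation is a sum of two characters. The ring $\mathcal R_Q[[X_1,\dots,X_h]]$ obtained by framing at $\Sigma$ is topologically generated over $\widehat\bigotimes_{\ell\in\Sigma}\mathcal R_\ell$ by $s+|\Sigma|-2$ elements.
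\end{enumerate}

We may impose one more condition in (D2): for every $\ell\in Q$ and both eigenvalues $\xi$ of $\bar\rho(\Fr_\ell)$,
\begin{equation}\label{euler}
\xi^4-\lambda_\ell\chi(\ell)\xi^2+\ell^{2k-3}\chi(\ell)^2\ne0 .
\end{equation}
To see this, let $K$ be the finite Galois extension cut out by $\bar\rho$, $\chi$, the $7^m$th roots of unity, and the classes in $\mathcal H$. The conditions of (D2) depend only on the Frobenius classes in $K$. By Lemma \ref{residual}, $\mathrm{PSL}_2(\F_7)$ is not a composition factor of $\mathrm{Gal}(K/\Q)$. So by Lemma \ref{image}, $\sigma(\mathrm{Gal}(\overline\Q/K))$ still contains $\mathrm{SL}_2(\F_7)$. Every coset of $\mathrm{SL}_2(\F_7)$ has elements of every trace. By Chebotarev's theorem we can replace each $\ell$ by a prime with the same Frobenius class in $K$ and with any prescribed $\lambda_\ell$. Condition \eqref{euler} excludes at most two of the seven values.

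\subsection{Proof of Proposition \ref{nonvanishing}}

Given $m$, choose $Q$ as above, and write $Q$ also for the product of its elements. Let $\Delta\cong(\Z/7^m)^s$ be the natural quotient of $(\Z/Q)^\times$. Let $\mathbf 1$ be the indicator function of the kernel, which contains $-1$. Take the submodule of $S(r^nQ)$ fixed by this kernel, and localize it at the maximal ideal $\mathfrak m$ defined by $\bar\rho$. Call the result $S_Q$, and its Hecke algebra $\T_Q$. Let $f\in S_Q/\varpi$ be the component of $\Xi_{r^nQ}(\chi\mathbf 1)$, and put
\[
\mathcal B:=\T_Q/\mathrm{Ann}(f).
\]

\emph{Step 1: $\dim_\F\mathcal B\ge7^{ms}$.} The norm element of $\F[\Delta]$ sends $f$ to the $\mathfrak m$-component of $\Xi_{r^nQ}(\chi)$. Iterating Lemma \ref{norm} gives
\[
\prod_{\ell\in Q}\left(U_\ell^4-\lambda_\ell\chi(\ell)U_\ell^2+\ell^{2k-3}\chi(\ell)^2\right)\Xi_{r^n}(\chi)\equiv
\prod_{\ell\in Q}\left(U_\ell^3-\chi_0\chi(\ell)\ell^{k-2}U_\ell\right)\Xi_{r^nQ}(\chi).
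\]
On the oldforms at $\mathfrak m$, the eigenvalues of $U_\ell$ are those of $\bar\rho(\Fr_\ell)$. By \eqref{euler} and the choice of $\mathfrak m$, the left side has a nonzero $\mathfrak m$-component. So the norm element does not kill $f$. Every nonzero ideal of $\F[\Delta]$ contains the norm element, so $\F[\Delta]$ embeds in $\mathcal B$.

\emph{Step 2: $\mathfrak m^{Cs7^m}\mathcal B=0$, where $C:=\dim S_k(\Gamma_1(Mr^n))$.} The $\Delta$-invariants of $S_Q/\varpi$ are cusp forms modulo $\varpi$, in the sense of Katz, on $\Gamma_1(Mr^n)\cap\Gamma_0(Q)$. Since $k\ge2$ and the level is prime to 7, they lift to characteristic zero \cite[Section 1.7]{Katz}. For an eigenform on this group that is new at $\ell\in Q$, the residual Frobenius eigenvalues have ratio $\ell\equiv1$. So every eigenform at $\mathfrak m$ comes from level $Mr^n$, and the local Hecke algebra has rank at most $C$. Hence $\mathfrak m^C$ kills the invariants.

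Let $\mathfrak a$ be the augmentation ideal of $\F[\Delta]$, so that $\mathfrak a^{s7^m}=0$. If $\mathfrak a^{j+1}$ kills $g\in S_Q/\varpi$, then $\mathfrak a^jg$ consists of invariants, so $\mathfrak a^j$ kills $\mathfrak m^Cg$. The claim follows by induction.

\emph{Step 3: $\mathcal B[[X_1,\dots,X_h]]$ is a quotient of a ring $\mathcal R_\infty$ that is independent of $m$ and has dimension at most $s+h-1$.} As $\bar\rho$ is absolutely irreducible, $\rho$ can be realized over $\T_Q$ \cite{Carayol}. Its determinant differs from the fixed one by the tautological character with values in $\Delta$. Twisting by the inverse square root of that character gives a map $\mathcal R_Q\to\T_Q$. The image contains $\Delta$, by the splitting at $Q$ in (D3). It therefore contains every $T_\ell$, and the map is onto.

The ring $\T_Q[[X_1,\dots,X_h]]$ is reduced and torsion-free, and our representations are crystalline at 7. So the local rings act through the $\mathcal R_\ell$ of (D1).

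At $p$ we can say more. If $p\nmid d$, the local representation is given by one matrix $\rho(\Fr_p)$ of fixed determinant. If $p\mid d$, it is given by this matrix together with a commuting involution $\rho(J)$ of determinant $-1$. In each case such data form a smooth irreducible threefold over $\F$, on which $\Theta$ is nonconstant. The twist does not change $\Theta$, and $P(\Theta)=0$ in $\mathcal B$ by Lemma \ref{relation}. So $\mathcal R_p$ maps to $\mathcal B[[X_1,\dots,X_h]]$ through a fixed $\F$-algebra of dimension at most 2. By (D1) and (D3) we obtain a complete Noetherian local $\F$-algebra $\mathcal R_\infty$ of dimension at most
\[
3(|\Sigma|-2)+4+2+(s+|\Sigma|-2)=s+h-1 .
\]

\emph{Step 4: the contradiction.} Consider $\mathcal B[[X_1,\dots,X_h]]/(X_1^{7^m},\dots,X_h^{7^m})$. By Step 1 its length is at least $7^{m(s+h)}$. By Steps 2 and 3 it is a quotient of $\mathcal R_\infty$ killed by the $(Cs+h)7^m$th power of the maximal ideal. The Hilbert--Samuel polynomial of $\mathcal R_\infty$ then bounds its length by $O(7^{m(s+h-1)})$. For large $m$ the two bounds are incompatible. \qed

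\section{Arbitrary Progressions}\label{progressions}

\subsection{Proof of Theorem \ref{Exact} (I): Passing to Square Classes}

Let $f=\sum c(N)q^N$ be a weakly holomorphic form of half-integral weight, with trivial character and level $M_0$ divisible by 32. Put $f_{[b]}:=\sum_{N\equiv b\bmod R}c(N)q^N$. A matrix $g\in\Gamma_0(M_0R^2)$ with diagonal entries $x,y$ sends $f(\tau+j/R)$ to $f(\tau+y^2j/R)$. This is the calculation behind \cite[Lemma 3.6]{Shimura}. Hence
\begin{equation}\label{diamond}
f_{[b]}\,|\,g=f_{[bx^2]}.
\end{equation}

Take $f=F(8\tau)$ and $R=8A$. For large $m$, the product $f_{[b]}\cdot\psi(8\tau)\eta_1^{24m}$ is a cusp form of integral weight on $\Gamma_1(32R^2)$. It is divisible by the same power of 7 as $f_{[b]}$. Diamond operators preserve the lattice of cusp forms with integer coefficients \cite[Section 12.3]{DI}. So by \eqref{diamond}, $f_{[b]}$ and $f_{[bx^2]}$ are divisible by the same power of 7. We conclude that
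\[
\nu=\min_{N\in\Omega}v_7(a(N)),\qquad\Omega:=\{N>0:\ N\equiv N_0x^2\bmod8A\ \text{ for some $x$ prime to }2A\}.
\]
The set $\Omega$ is described by $N\equiv7\pmod8$ and one condition at each odd prime $p\mid A$:
\begin{equation}\label{Omega}
N\in N_0\Z_p^{\times2}\quad\text{if }v_p(N_0)<v_p(A),\qquad\qquad v_p(N)\ge v_p(A)\quad\text{otherwise}.
\end{equation}

\subsection{Proof of Theorem \ref{Exact} (II): Separating the Eigensequences}

By Theorem \ref{Main}, $a\equiv c_1+c_2\pmod{7^\alpha}$ on $\Omega$. By \eqref{pairs}, Lemma \ref{image}, and Chebotarev's theorem, some prime $\ell\nmid14A$ has $\lambda_1(\ell)\not\equiv\lambda_2(\ell)\pmod7$. The set $\Omega$ is stable under multiplication by $\ell^2$, and under division by $\ell^2$ when this is possible.

So if $c_1+c_2\equiv0\pmod{7^j}$ on $\Omega$, then applying $\mathcal T_\ell$ gives $\lambda_1(\ell)c_1+\lambda_2(\ell)c_2\equiv0\pmod{7^j}$ on $\Omega$. Both $c_i$ then vanish modulo $7^j$ there. It therefore remains to show that, for $i=1,2$,
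\begin{equation}\label{goal}
\min_{N\in\Omega}v_7(c_i(N))=\half+v_7(\kappa_i).
\end{equation}

\subsection{Proof of Theorem \ref{Exact} (III): The Valuation of One Eigensequence}

For $N\in\mathcal N$ with $p^2\nmid N$, and $m\ge1$, the relation $\mathcal T_pc_i=\lambda_i(p)c_i$ gives by induction
\begin{equation}\label{mult}
c_i(p^{2m}N)=\left(\lambda_i(p^m)-\leg{-N}pp^{-4}\lambda_i(p^{m-1})\right)c_i(N).
\end{equation}
Hence $c_i(N)=\kappa_i\,c_i\big(N/\prod_{p\in\mathcal P}p^{2m_p}\big)$ for $N\in\Omega$. This proves the inequality $\ge$ in \eqref{goal}.

For the reverse inequality, we choose $m_p$ and $D_p$ for every prime $p\mid A$ with $p\nmid14$.
\begin{itemize}
\item If $v_p(N_0)<v_p(A)$, write $N_0=p^{2m_p}D_p$ with $v_p(D_p)\le1$.
\item Otherwise take $D_p=p$, and take $m_p\ge v_p(A)$ with $\lambda_i(p^{m_p})$ a unit. This is possible because no two consecutive terms of the recurrence for $\lambda_i(p^m)$ are both divisible by 7.
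\end{itemize}
Choose also a unit $D_7$ such that $7^\alpha D_7\Z_7^{\times2}$ satisfies \eqref{Omega} at 7.

Start from $G_i$ if $\alpha$ is odd, and from $H_i$ if $\alpha$ is even. Keep only the exponents in $D_7\Z_7^{\times2}$. The result is nonzero modulo 7 by \eqref{four}, because 1 and 15 are squares modulo 7, while 17 and 31 are not. This restriction is given by $\frac12(\theta^6\pm\theta^3)$, where $\theta=q\,d/dq$. In weight $\kappa$ we have
\[
\theta f\equiv E_6\left(\theta f-\tfrac\kappa{12}E_2f\right)+\tfrac\kappa{12}E_8f,\qquad E_6\equiv1\pmod7,
\]
where $E_2,E_6,E_8$ are the level one Eisenstein series. So the restriction is congruent to a cusp form of level 32, and it has the same eigenvalues.

Now treat the primes $p\mid A$, $p\nmid14$, one at a time. At each step keep only the exponents in $7^{-\alpha}D_p\Z_p^{\times2}$. By Proposition \ref{nonvanishing}, the form stays nonzero modulo 7. By \eqref{diamond}, it is again a cusp form with trivial character, and its level is multiplied by $p^4$. The eigenvalues at the other primes do not change, so the proposition applies again.

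By \eqref{leading}, any surviving exponent $N'$ has $v_7(c_i(7^\alpha N'))=\half$. The integer $N=7^\alpha N'\prod_pp^{2m_p}$ lies in $\Omega$, and \eqref{mult} gives $v_7(c_i(N))=\half+v_7(\kappa_i)$. This proves \eqref{goal}. \qed

\subsection{Proof of Theorem \ref{Extra}}

Since $\half+1\le\alpha$, Theorem \ref{Exact} shows that the congruence holds exactly when $\kappa_1\equiv\kappa_2\equiv0\pmod7$. Theorem \ref{Main} and the Hecke recurrence for $\gamma$ give $\lambda_1(p^m)\equiv p^{4m}\gamma(p^m)$ and $\lambda_2(p^m)\equiv p^m\gamma(p^m)$. So the factors of $\kappa_1$ and $\kappa_2$ at $p$ are congruent to unit multiples of $\gamma(p^{m_p})-\epsilon_pp^j\gamma(p^{m_p-1})$, with $j=4$ and $j=1$ respectively. \qed

\subsection{Proof of Corollary \ref{Unbounded}}

Modulo $7^j$, the series $\Phi_1(g_1+g_2)$ is a finite integer combination of the $\Phi_1z_i$. Multiply this combination by $(E_6\eta_1^{14}/\eta_7^2)^{7^n}\equiv1\pmod{7^j}$, with $n$ large, and replace $\tau$ by $8\tau$. The factor $E_6$ removes the poles at $w=0,\infty$, and the eta quotient removes those at $[0]$ and $[1/2]$. We obtain a cusp form of weight $12\cdot7^n-5/2$, level 224, and character $\leg{28}\cdot$. On it, $T(p^2)$ agrees with $\mathcal T_p$ modulo $7^j$.

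By \cite[Lemma 3.1]{AO}, a cusp form of half-integral weight with integer coefficients is killed modulo $7^j$ by $T(p^2)$ for a positive proportion of the primes $p$. By \eqref{gi}, $g_1$ and $g_2$ are independent modulo 7. So $\lambda_1(p)\equiv\lambda_2(p)\equiv0\pmod{7^j}$ for these $p$. Now apply \eqref{mult} with $m=1$ and $v_p(N)=1$, and then \eqref{maincong}. The hypothesis $\alpha\ge2j-1$ ensures that $\half+j\le\alpha$. \qed

\section{Further Work}\label{further}

Theorem \ref{Exact} gives $\nu$ exactly when $\half+e<\alpha$. In the remaining case it gives only $\nu\ge\alpha$, and the exact value depends also on the component $g_0$, which we have not analyzed. Progressions with $\alpha=0$ lie outside the family of Theorem \ref{BS} and are not treated here.

We also do not know whether $e$ is always finite. If $\kappa_1=\kappa_2=0$ held for some local conditions, then Theorem \ref{Exact} would give a family modulo $7^\alpha$ on the corresponding subprogressions. Excluding this is a question of Lehmer's type about the 7-adic numbers $\lambda_i(p)$.

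\end{document}
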